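\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\dett}{\operatorname{det}_2}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Large deviations from the quenched CLT]{Large deviations from the
quenched central limit theorem for the Beta random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a large deviation principle of speed $\sqrt t$ for the quenched
probability that the Beta random walk lies to the right of its averaged
position at time $t$. The rate function is the one predicted by Bettelheim,
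Smith and Meerson for a heat pulse in the Kipnis--Marchioro--Presutti model.
The principle holds for all parameters, which may depend on time, and for all
target points within a quarter of a standard deviation of the mean, where it
confirms a prediction of Hartmann, Krajenbrink and Le Doussal. For every target
point in the diffusive window we find the asymptotics of all the cumulants. By
comparison with the Beta random walk, we also show that in every non-degenerate
uniformly elliptic i.i.d.\ environment the speed is $\sqrt t$ and the
cumulants up to order four are universal.
\end{abstract}

\maketitle

\section{Introduction}

A nearest neighbor random walk in a space-time i.i.d.\ environment on
$\mathbb Z$ satisfies the central limit theorem for almost every environment
\cite{RS05}. Thus, if $Z_t$ is the quenched probability that at time $t$ the
walk is at least $y$ standard deviations to the right of its averaged position,
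then $Z_t$ converges to $1-\Phi(y)$, where $\Phi$ is the standard normal
distribution function. The typical corrections are Gaussian and of order
$t^{-1/4}$ (see \cite{BRS06,Y16} for results of this type). Further in the
tail, the quenched probabilities are described by the Kardar--Parisi--Zhang
(KPZ) equation at distance $t^{3/4}$ \cite{DDP24}. At distance of order $t$,
Tracy--Widom fluctuations were proven for Beta distributed environments by
Barraquand and Corwin \cite{BC17} and by Oviedo, Panizo and Ram\'\i rez
\cite{OPR21}.

Here we ask how unlikely the environments are in which the central limit
theorem gives a wrong answer, that is, in which $Z_t$ differs from $1-\Phi(y)$
by an amount of order one. This is also a question about heat conduction. Think
of the quenched law of the walk as an energy carried by the space-time edges.
Each vertex pools the energy of its two incoming edges and splits it at random
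between the two outgoing ones. For uniform splitting this is the
Kipnis--Marchioro--Presutti (KMP) model \cite{KMP82} with parallel updates, and
$Z_t$ is the fraction of an initial heat pulse that is found beyond a given
point.

Macroscopic fluctuation theory predicts probabilities of order $e^{-c\sqrt t}$.
Bettelheim, Smith and Meerson \cite{BSM22} solved its equations for the KMP
model at $y=0$ by inverse scattering. Krajenbrink and Le Doussal \cite{KL23}
treated general $y$ for a continuum diffusion in a random medium, both by
inverse scattering and by a formal expansion of a Fredholm determinant.
Hartmann, Krajenbrink and Le Doussal \cite{HKL24} argued that the same rate
function governs the Beta random walk, and tested this numerically. These
derivations are not rigorous. Exact rate functions of a similar form have been
obtained from the microscopic dynamics for the symmetric exclusion process
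\cite{DG09,IMS21}, and for the KPZ equation at short times \cite{T23}. In the
KMP model the energy can concentrate, which already obstructs the hydrodynamic
large deviation principle \cite{BGL05}. We know of no previous proof of a large
deviation principle for $Z_t$ in any non-degenerate environment.

Our first result is the full large deviation principle for the Beta random
walk, with the predicted rate function, for $|y|\le 1/4$. This includes the
case $y=0$ of \cite{BSM22}. Our second result holds for every $y$, and gives
the limiting Laplace transform on an explicit interval together with all the
cumulants. Our third result concerns general elliptic environments.

The plan is taken from \cite{OPR21}. One analyzes the exact formula of
\cite{BC17} on suitable contours, with estimates which allow the parameters to
depend on time, and one then leaves the Beta family by matching moments and
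replacing one site at a time, as in \cite{KQ18}. In our regime the determinant
is exponentially large and does not localize at a critical point, so the
asymptotic analysis is different. We only prove an upper bound, by Hadamard's
inequality. The contours are chosen so that this bound is harmonic in the
Laplace variable, and the maximum principle then forces it to be attained.

\section{Main results}

We describe the walk through the number $N_s$ of steps to the right up to time
$s$, its position being $2N_s-s$. Let $(\omega(s,j))_{s\ge0,j\in\mathbb Z}$ be
i.i.d.\ with values in $[0,1]$ and mean $p$, and write $\mathbb P$ and $\E$ for
their law and expectation. Under the quenched law $P_\omega$ we have $N_0=0$
and
$$
P_\omega(N_{s+1}=j+1\mid N_s=j)=\omega(s,j)=1-P_\omega(N_{s+1}=j\mid N_s=j).
$$
Given integers $0\le n_t\le t$, let
$$
Z_t:=P_\omega(N_t\ge n_t),\qquad y_t:=\frac{n_t-pt}{\sqrt{p(1-p)t}}.
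$$
In the \emph{Beta random walk}, $\omega(s,j)$ has the Beta distribution of
parameters $\alpha,\beta>0$. In this case we put
$$
\nu:=\alpha+\beta,\qquad p=\alpha/\nu,\qquad L=L_t:=\sqrt{\alpha\beta t}.
$$
The parameters may depend on the terminal time $t$. We assume that, as
$t\to\infty$,
\begin{equation}\label{as}
L\to\infty,\qquad p(1-p)t\to\infty,\qquad y_t\to y\in\R .
\end{equation}
The first two conditions are automatic for fixed parameters. Since the averaged
law of $N_t$ is binomial, (\ref{as}) implies that $\E Z_t\to1-\Phi(y)$.

Let $\varphi=\Phi'$, and define the Hermite polynomials by
$He_k\,\varphi=(-1)^k\varphi^{(k)}$. Set
\begin{equation}\label{series}
\Lambda_y(z):=(1-\Phi(y))z+\sum_{k\ge2}c_k(y)z^k,\qquad
c_k(y):=\frac{He_{k-2}(\sqrt k\,y)\,\varphi(\sqrt k\,y)}{k^{(k+3)/2}} .
\end{equation}
We will see that the series converges for $|z|<\sqrt e$. We write $\Li$ for the
dilogarithm.

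\begin{theorem}\label{one}
Consider Beta random walks satisfying (\ref{as}) with $|y|\le1/4$. Then
$\Lambda_y$ extends to a real analytic function on $\R$, and for all $z\in\R$,
\begin{equation}\label{lim}
\lim_{t\to\infty}\frac1L\log\E\left[e^{zLZ_t}\right]=\Lambda_y(z).
\end{equation}
The variables $Z_t$ satisfy the large deviation principle with speed $L$ and
rate function $I_y(a):=\sup_{z\in\R}\{az-\Lambda_y(z)\}$. For $y=0$,
\begin{equation}\label{bsm}
\Lambda_0(z)=\frac z2-\frac1{8\pi}\int_{-\infty}^\infty
\Li\left(-z^2k^2e^{-k^2}\right)\frac{dk}{k^2}.
\end{equation}
\end{theorem}

Up to normalization, (\ref{bsm}) is the formula of \cite{BSM22}. For $y\ne0$
the extension is the contour integral (\ref{Gli}) below, taken on the contours
of Lemma \ref{curve}. It is the analytic continuation of the formula of
\cite{KL23,HKL24}. Those articles predict a first order phase transition when,
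in our units, $|y|>2$. Some restriction on $y$ is therefore expected, but the
value $1/4$ comes from our choice of contours and is not optimal. We do not
prove the full large deviation principle for $|y|>1/4$. For arbitrary $y$ we
have the following result, where $\kappa_k$ denotes the cumulant of order $k$.

\begin{theorem}\label{two}
Consider Beta random walks satisfying (\ref{as}). Then (\ref{lim}) holds for
all $z\in(-\sqrt e,\sqrt e)$, and for every $k\ge2$,
\begin{equation}\label{cum}
\lim_{t\to\infty}L^{k-1}\kappa_k(Z_t)=k!\,c_k(y).
\end{equation}
\end{theorem}

We now turn to other environments. Let $\mu$ be a probability measure which is
supported on a compact subset of $(0,1)$ and is not a point mass. Its variance
is smaller than $p(1-p)$, so there is exactly one Beta distribution with the
same mean and variance. We call it the \emph{matching} Beta distribution, and
we define $L$ through its parameters.

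\begin{theorem}\label{three}
Let the environment be i.i.d.\ with a fixed law $\mu$ as above, and assume that
$y_t\to y\in\R$.
\begin{itemize}
\item[(i)] The limit (\ref{cum}) holds for $k=2,3,4$.
\item[(ii)] For every $a\in(1-\Phi(y),1)$ there are $c,C>0$ such that, for
large $t$,
$$
e^{-C\sqrt t}\le\mathbb P(Z_t\ge a)\le e^{-c\sqrt t}.
$$
The same holds for $\mathbb P(Z_t\le a)$ when $a\in(0,1-\Phi(y))$.
\item[(iii)] Suppose that $|y|\le1/4$ and that
$\int e^{\theta b}\mu(db)\le\E[e^{\theta B}]$ for all $\theta\in\R$, where $B$
has the matching Beta distribution. Then $Z_t$ satisfies the large deviation
upper bound with speed $L$ and rate function $I_y$.
\end{itemize}
\end{theorem}

The condition on $\mu$ in part (iii) holds, for example, for the uniform law on
$\{\frac12-\epsilon,\frac12+\epsilon\}$, by Jensen's inequality applied to the
even centered moments of $B$. We do not prove the corresponding lower bound
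with rate $I_y$, and we make no claim about the KMP model in continuous time.

Section \ref{sthree} contains the proofs of Theorems \ref{one} and \ref{two},
and Section \ref{sfour} that of Theorem \ref{three}. The letters $c$ and $C$
denote positive constants which may change from line to line and do not depend
on $t$.

\section{Proof of Theorems \ref{one} and \ref{two}}\label{sthree}

In Section \ref{slap} we show that a harmonic upper bound determines the limit
of the Laplace transform. In Section \ref{sdet} we write this transform as a
regularized determinant. In Section \ref{sasy} we state the upper bound,
Proposition \ref{main}, and deduce both theorems from it and from Lemma
\ref{curve}, which provides the contours. Section \ref{spre} contains two
preliminary estimates, Section \ref{sprop} the proof of Proposition \ref{main},
and Section \ref{scurve} the proof of Lemma \ref{curve}. Throughout, we write
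$n=n_t$ and $m=t-n$.

\subsection{Connection to the Laplace transform}\label{slap}
For $z\in\mathbb C$ define
$$
U_t(z):=\frac1L\log\left|\E\left[e^{zL(Z_t-\E Z_t)}\right]\right|.
$$
The following lemma is a standard argument of potential theory, combined with
the positivity of $\mathbb P$.

\begin{lemma}\label{maxp}
Let $\mathcal O\subset\mathbb C$ be a connected open set containing $0$, and
let $\psi$ be harmonic on $\mathcal O$ with $\psi(0)=0$. If
$\limsup_tU_t(z)\le\psi(z)$ for every $z\in\mathcal O$, then $U_t\to\psi$ in
$L^1_{loc}(\mathcal O)$ and pointwise on $\mathcal O\cap\R$.
\end{lemma}

\begin{proof}
The functions $U_t$ are subharmonic, $U_t(z)\le|z|$ and $U_t(0)=0$. By
\cite[Theorem 4.1.9]{H90}, a sequence of subharmonic functions which is locally
bounded above, and does not tend to $-\infty$ locally uniformly, has a
subsequence converging in $L^1_{loc}$ to a subharmonic function. Let $U$ be any
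such limit of $(U_t)$. Then $U\le\psi$ almost everywhere, and hence everywhere
by the sub-mean inequality. The averages of $U_t$ over discs centered at $0$
are nonnegative. So are those of $U$, and thus $U(0)\ge0=\psi(0)$. By the
maximum principle $U=\psi$, which proves the convergence in $L^1_{loc}$.

For $x\in\mathcal O\cap\R$ we have $U_t(z)\le U_t(\Re z)\le U_t(x)+|z-x|$,
because $|Z_t-\E Z_t|\le1$. Averaging over the disc of center $x$ and small
radius $\epsilon$ gives $\liminf_tU_t(x)\ge\psi(x)-\epsilon$.
\end{proof}

\subsection{Determinantal formula for the Laplace transform}\label{sdet}
Let
$$
f(V):=\frac{V^t}{(V-\alpha)^{m+1}(V+\beta)^n}.
$$
The next statement combines Propositions 1.6 and 1.11 of \cite{BC17}, with the
integration variables shifted by $\alpha$.

\begin{theorem}[Barraquand--Corwin]\label{bc}
For every $k\ge1$,
$$
\E[Z_t^k]=J_k(f):=\oint\cdots\oint\prod_{i<j}\frac{V_i-V_j}{V_i-V_j-1}
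\prod_{j=1}^kf(V_j)\frac{dV_j}{2\pi i}.
$$
The contours are positively oriented, all of them enclose $\alpha$ and none
encloses $-\beta$, and for $i<j$ the contour of $V_i$ encloses the contour of
$V_j$ shifted by $1$.
\end{theorem}

From now on, a \emph{contour} is a curve
$$
\Gamma=\{\zeta(h):=a(h)+ih:\ h\in\R\},
$$
oriented downwards, where $a$ is a real $C^1$ function with compact support in
$\R\setminus\{0\}$. We put $\tau(h):=1-ia'(h)$, so that $\zeta'=i\tau$, and we
parametrize $L\Gamma$ by $V(H):=L\zeta(H/L)$. Since $a$ is Lipschitz,
\begin{equation}\label{sep}
|1+V(H)-V(H')|\ge c\,(1+|H-H'|),
\end{equation}
with $c$ depending only on $\Gamma$. As $f(V)=O(1/V)$ at infinity, the kernel
$$
A(H,H'):=-\frac{f(V(H))\,\tau(H'/L)}{2\pi\,(1+V(H)-V(H'))}
$$
defines a Hilbert--Schmidt operator on $L^2(\R)$. We write $\|\cdot\|_2$ for
the Hilbert--Schmidt norm and $\dett$ for the regularized determinant, which is
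continuous in this norm, uniformly on bounded sets \cite[Chapter 9]{S05}. The
following is a formula of the large contour type of \cite{BoC14}.

\begin{lemma}\label{det}
For every contour $\Gamma$ and every $u\in\mathbb C$,
$$
\E\left[e^{u(Z_t-\E Z_t)}\right]=\dett(I+uA).
$$
\end{lemma}

\begin{proof}
For large $K$ let $f_K(V):=f(V)K/(K+V)$, and let $A_K$ be the corresponding
kernel. As $K\to\infty$ we have $J_k(f_K)\to J_k(f)$, because the contours of
Theorem \ref{bc} are compact, and $\|A_K-A\|_2\to0$ by dominated convergence.

Let $\Omega$ be the open region to the right of $L\Gamma$. It contains
$\alpha$, it contains neither $-\beta$ nor $-K$, and
$\overline\Omega+1\subset\Omega$. Start from contours close to the segments
$[\alpha,\alpha+k-j]$. For $j=1,\dots,k$ in this order, enlarge the contour of
$V_j$ to the boundary of $\{V\in\Omega:|V|<M+2(k-j)\}$, with $M$ large. No pole
is crossed. On the new contours the product over $i<j$ is bounded uniformly in
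$M$, and $f_K(V)=O(V^{-2})$. Letting $M\to\infty$, the circular arcs disappear,
and $J_k(f_K)$ becomes an absolutely convergent integral over $(L\Gamma)^k$.

We now symmetrize the integrand. By Cauchy's determinant formula,
$$
\prod_{i<j}\frac{V_i-V_j}{V_i-V_j-1}
=\det\left[\frac1{1+V_i-V_j}\right]_{i,j=1}^k\ \prod_{i<j}\frac{V_i-V_j+1}{V_i-V_j}.
$$
The average of the last product over the permutations of the variables is $1$.
Since $dV/(2\pi i)$ becomes $-\tau\,dH/(2\pi)$, we get
$$
J_k(f_K)=\int_{\R^k}\det[A_K(H_i,H_j)]_{i,j=1}^k\,dH_1\cdots dH_k .
$$
The series of $\dett$ is the Fredholm series with the diagonal entries replaced
by zero. Hence, as power series in $u$,
$$
1+\sum_{k\ge1}\frac{u^k}{k!}J_k(f_K)=e^{uJ_1(f_K)}\dett(I+uA_K).
$$
Let $K\to\infty$ in each coefficient and apply Theorem \ref{bc}.
\end{proof}

\subsection{Asymptotic analysis of the Laplace transform}\label{sasy}
The limit of $Lf(L\zeta)$ will be
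$$
\sigma(\zeta):=\frac1\zeta\exp\left(\frac1{2\zeta^2}-\frac y\zeta\right).
$$
On a contour, $\sigma(\zeta(h))$ is continuous if we give it the value $0$ at
$h=0$. For $z\in\mathbb C$, $h\in\R$ and $\eta\ge0$ define
$$
\xi(z,h,\eta):=z\,\sigma(\zeta(h))\,e^{-\eta/\tau(h)},
$$
and let
$$
\mathcal O_\Gamma:=\{z\in\mathbb C:\ \xi(z,h,\eta)\ne1\text{ for all }h\in\R,\ \eta\ge0\}.
$$
Since $\Re(1/\tau)\ge c$, we have $|\xi|\le C|z|e^{-c\eta}/(1+|h|)$. Therefore
$\mathcal O_\Gamma$ is open, it contains $0$, and $\inf_{h,\eta}|1-\xi|>0$ for
each $z\in\mathcal O_\Gamma$. On $\mathcal O_\Gamma$ we define the holomorphic
function
\begin{equation}\label{G}
G_\Gamma(z):=\frac1{2\pi}\int_\R\int_0^\infty\big(\log(1-\xi)+\xi\big)\,d\eta\,dh,
\end{equation}
where the logarithm is continuous in $\eta$ and vanishes at $\eta=\infty$. As
$\partial_\eta\Li(\xi)=\tau^{-1}\log(1-\xi)$, we also have
\begin{equation}\label{Gli}
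G_\Gamma(z)=\int_\Gamma\big(\Li(z\sigma(\zeta))-z\sigma(\zeta)\big)\frac{d\zeta}{2\pi i},
\end{equation}
where $\Li$ is continued from $0$ along the spiral $\eta\mapsto\xi(z,h,\eta)$.

The branch in (\ref{Gli}) is locally holomorphic in $\zeta$ and is not affected
by a small change of $\tau$. Call a family of contours \emph{continuous} if the
functions $a$ vary continuously in $C^1$ and are supported in a common compact
subset of $\R\setminus\{0\}$. Cauchy's theorem then gives the following
property.
\begin{itemize}
\item[(D)] If $(\Gamma_\theta)$ is a continuous family indexed by an interval,
and $z\in\mathcal O_{\Gamma_\theta}$ for all $\theta$, then
$G_{\Gamma_\theta}(z)$ does not depend on $\theta$.
\end{itemize}

The main step of the proof is the following bound.

\begin{prop}\label{main}
Assume (\ref{as}). For every contour $\Gamma$ and every $z\in\mathcal O_\Gamma$,
$$
\limsup_{t\to\infty}U_t(z)\le\Re G_\Gamma(z).
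$$
\end{prop}

To cover the whole real line when $y\ne0$, the contour must move with $z$.

\begin{lemma}\label{curve}
Let $|y|\le1/4$ and $z_0>2$. There is a continuous family of contours
$\Gamma(x)$, $x\in[-z_0,z_0]$, such that $x\in\mathcal O_{\Gamma(x)}$ for
every $x$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{two}]
Take $\Gamma=i\R$, so that $\tau=1$. Since
$|\sigma(ih)|=|h|^{-1}e^{-1/(2h^2)}\le e^{-1/2}$, the set $\mathcal O_\Gamma$
contains the disc $|z|<\sqrt e$. In this disc we expand
$\Li(\xi)=\sum_k\xi^k/k^2$ in (\ref{Gli}) and put $w=1/\zeta$. The coefficient
of $z^k$, $k\ge2$, is
$$
\frac1{k^2}\int_{-i\infty}^{i\infty}w^{k-2}e^{k(w^2/2-yw)}\frac{dw}{2\pi i}=c_k(y).
$$
Here we rescaled $w$ by $\sqrt k$ and used the derivatives of the identity
$\int_{-i\infty}^{i\infty}e^{w^2/2-xw}\frac{dw}{2\pi i}=\varphi(x)$. Thus
\begin{equation}\label{ident}
G_{i\R}(z)=\Lambda_y(z)-(1-\Phi(y))z\qquad\text{for }|z|<\sqrt e .
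\end{equation}
Proposition \ref{main} and Lemma \ref{maxp}, with $\psi=\Re G_{i\R}$, prove
(\ref{lim}) on $(-\sqrt e,\sqrt e)$.

On this contour, $-LA$ is the convolution with $1/(2\pi(1+iH))$ followed by the
multiplication by $Lf(iH)$. The convolution has the Fourier multiplier
$e^{-\eta}\mathbf 1_{\eta>0}$, and hence norm $1$. By (\ref{vert}) below,
$|Lf(iH)|\le2$ for large $t$. So $I+zLA$ is invertible for $|z|<1/2$, and by
Lemma \ref{det} the function $U_t$ is harmonic in this disc. Harmonic functions
which converge in $L^1_{loc}$ converge with all their derivatives. For small
real $x$ we have $U_t(x)=\sum_{k\ge2}L^{k-1}\kappa_k(Z_t)x^k/k!$, and
(\ref{cum}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Fix $z_0>2$ and take the contours of Lemma \ref{curve}. By compactness there is
an $\epsilon>0$ such that $z\in\mathcal O_{\Gamma(x)}$ whenever
$x\in[-z_0,z_0]$ and $|z-x|<\epsilon$. Let $\mathcal O$ be the
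$\epsilon$-neighborhood of $[-z_0,z_0]$ in $\mathbb C$. For $z\in\mathcal O$
put $G(z):=G_{\Gamma(x)}(z)$, with any such $x$. The admissible values of $x$
form an interval, so by (D) the function $G$ is well defined and holomorphic.
For small $z$ we may apply (D) to the contours defined by $\theta a$,
$\theta\in[0,1]$, where $a$ defines $\Gamma(0)$. This gives $G=G_{i\R}$ near
$0$. By (\ref{ident}), $G(z)+(1-\Phi(y))z$ is an analytic continuation of
$\Lambda_y$, and it is real on the real axis.

Proposition \ref{main} gives $\limsup_tU_t\le\Re G$ on $\mathcal O$, and Lemma
\ref{maxp} proves (\ref{lim}) on $[-z_0,z_0]$. Since $z_0$ is arbitrary,
(\ref{lim}) holds on $\R$. The limit is finite and differentiable, so the large
deviation principle follows from the G\"artner--Ellis theorem
\cite[Theorem 2.3.6]{DZ98}.

Finally, for $y=0$ the function $\sigma$ is purely imaginary on $i\R$. Hence
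$\R\subset\mathcal O_{i\R}$, and (\ref{Gli}) holds there with the principal
branch. The substitution $1/\zeta=ik$ and the identity
$\Li(\xi)+\Li(-\xi)=\frac12\Li(\xi^2)$ give (\ref{bsm}).
\end{proof}

\subsection{Preliminary estimates}\label{spre}
The first estimate is the only place where the dependence of $\alpha$ and
$\beta$ on time has to be controlled.

\begin{lemma}\label{symb}
Assume (\ref{as}), fix a contour, and let $F_t(h):=Lf(L\zeta(h))$. Then
$F_t(h)\to\sigma(\zeta(h))$ for $h\ne0$, and $|F_t(h)|\le C/(1+|h|)$ for all
$h$ and all large $t$.
\end{lemma}

\begin{proof}
We have
$$
F_t=\left(\zeta-\frac\alpha L\right)^{-1}\left(1-\frac\alpha{L\zeta}\right)^{-m}
\left(1+\frac\beta{L\zeta}\right)^{-n}.
$$
Note that $\nu/L=(p(1-p)t)^{-1/2}\to0$, that $n\beta-m\alpha=y_tL$, and that
$$
m\alpha^2+n\beta^2=L^2+(\beta-\alpha)y_tL=L^2(1+o(1)).
$$
For $|\zeta|\ge2\nu/L$, the logarithm of the product of the last two factors of
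$F_t$ is therefore
$$
-\frac{y_t}\zeta+\frac{1+o(1)}{2\zeta^2}+O\left(\frac\nu{L|\zeta|^3}\right).
$$
This proves the convergence, and the bound outside any neighborhood of $h=0$.
Wherever $a(h)=0$, and in particular near $h=0$, the inequality
$(1+b)^m(1+b')^n\ge1+mb+nb'$ for $b,b'\ge0$ gives
\begin{equation}\label{vert}
|F_t(h)|\le\left(h^2+\frac{m\alpha^2+n\beta^2}{L^2}\right)^{-1/2}. \qedhere
\end{equation}
\end{proof}

The second estimate bounds a determinant by that of a nearby normal operator.
It requires no information on the inverse of $I+B$.

\begin{lemma}\label{had}
Let $B$ and $B_0$ be Hilbert--Schmidt operators and $E:=B-B_0$. Suppose that
$B_0$ has an orthonormal basis of eigenvectors $(e_j)$, with eigenvalues
satisfying $|1+\lambda_j|\ge c$. Then
$$
\log|\dett(I+B)|\le\log|\dett(I+B_0)|+\frac{\|E\|_2\|B_0\|_2}c+\frac{\|E\|_2^2}{2c^2}.
$$
\end{lemma}

\begin{proof}
Let $E_{jj}$ be the diagonal entries of $E$ in this basis. Then
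$$
\|(I+B)e_j\|^2=|1+\lambda_j|^2\left(1+2\Re\frac{E_{jj}}{1+\lambda_j}
+\frac{\|Ee_j\|^2}{|1+\lambda_j|^2}\right).
$$
Using $\log(1+x)\le x$, we obtain
$$
\log\|(I+B)e_j\|-\Re(\lambda_j+E_{jj})\le
\log|1+\lambda_j|-\Re\lambda_j+\frac{|E_{jj}||\lambda_j|}c+\frac{\|Ee_j\|^2}{2c^2}.
$$
Let $\Pi_k$ be the projection on the span of $e_1,\dots,e_k$. By Hadamard's
inequality, $\log|\dett(I+\Pi_kB\Pi_k)|$ is at most the sum over $j\le k$ of
the left-hand side. Apply the Cauchy--Schwarz inequality and let $k\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{main}}\label{sprop}
Fix $z\in\mathcal O_\Gamma$ and let $B:=zLA$, so that
$LU_t(z)=\log|\dett(I+B)|$ by Lemma \ref{det}. We will compare $B$ with a
direct sum of circular convolutions. This freezing of coefficients is classical
for Toeplitz matrices with slowly varying diagonals \cite{KMS53,Ti98}. For a
kernel $T$, write $\widetilde T(h,s):=T(Lh,Lh-s)$, so that
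$\|T\|_2^2=L\|\widetilde T\|^2_{L^2(\R^2)}$.

\medskip\noindent{\bf Step 1.} We identify the limit of $\widetilde B$. Since
$L(\zeta(h)-\zeta(h-s/L))\to i\tau(h)s$, Lemma \ref{symb} shows that
$\widetilde B$ converges almost everywhere to
$$
b(h,s):=-\frac{z\,\sigma(\zeta(h))}{2\pi\,(1/\tau(h)+is)}
=-\frac1{2\pi}\int_0^\infty\xi(z,h,\eta)e^{-i\eta s}\,d\eta .
$$
By (\ref{sep}) and Lemma \ref{symb},
$|\widetilde B(h,s)|\le C(1+|h|)^{-1}(1+|s|)^{-1}$. Hence $\widetilde B\to b$
in $L^2(\R^2)$.

\medskip\noindent{\bf Step 2.} We construct the normal operator. Let
$1/\epsilon$ be an integer, and divide $[-1/\epsilon,1/\epsilon]$ into
intervals $I_j$ of length $\epsilon$ with left endpoints $h_j$. Let
$b_\epsilon(h,s):=b(h_j,s)$ for $h\in I_j$, and $b_\epsilon:=0$ for
$|h|>1/\epsilon$. By continuity and dominated convergence, $b_\epsilon\to b$ in
$L^2(\R^2)$ as $\epsilon\to0$.

The functions $e^{-i\eta H}$, $\eta\in\frac{2\pi}{\epsilon L}\mathbb Z$, form
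an orthogonal basis of $L^2(LI_j)$. Let $B_0$ act on them with eigenvalue
$-\xi(z,h_j,\eta)$ if $\eta>0$ and $0$ otherwise, and let $B_0$ vanish on the
orthogonal complement of these spaces. For $H,H'\in LI_j$,
$$
B_0(H,H')=-\frac1{\epsilon L}\sum_{\eta>0}\xi(z,h_j,\eta)e^{-i\eta(H-H')}.
$$
This is a Riemann sum, so $\widetilde B_0\to b_\epsilon$ almost everywhere as
$t\to\infty$. Also, by Plancherel's identity,
$$
\|\widetilde B_0\|^2_{L^2}=\frac1L\sum_j\sum_{\eta>0}|\xi(z,h_j,\eta)|^2
\longrightarrow\sum_j\frac\epsilon{2\pi}\int_0^\infty|\xi(z,h_j,\eta)|^2d\eta
=\|b_\epsilon\|^2_{L^2}.
$$
Convergence almost everywhere and convergence of the norms imply
$\widetilde B_0\to b_\epsilon$ in $L^2(\R^2)$. Together with Step 1, this gives
$L^{-1/2}\|B-B_0\|_2\to\|b-b_\epsilon\|_{L^2}$.

\medskip\noindent{\bf Step 3.} Because $z\in\mathcal O_\Gamma$, the eigenvalues
of $B_0$ satisfy $|1+\lambda|\ge c$, with $c$ independent of $t$ and
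$\epsilon$. The quantity $L^{-1}\log|\dett(I+B_0)|$ is again a Riemann sum in
$\eta$. Lemma \ref{had} therefore yields
\begin{align*}
\limsup_{t\to\infty}U_t(z)\le{}&\sum_j\frac\epsilon{2\pi}\int_0^\infty
\big(\log|1-\xi(z,h_j,\eta)|+\Re\xi(z,h_j,\eta)\big)d\eta\\
&+\frac{\|b-b_\epsilon\|_{L^2}\|b_\epsilon\|_{L^2}}c
+\frac{\|b-b_\epsilon\|_{L^2}^2}{2c^2}.
\end{align*}
The integrand is continuous and $O(|\xi|^2)$. As $\epsilon\to0$, the right-hand
side converges to the real part of (\ref{G}). \qed

\subsection{Proof of Lemma \ref{curve}}\label{scurve}
For $x\in[-z_0,z_0]$ let $\ell:=\log|x|$ and $R:=\sqrt{\max\{1,2\ell\}}$. The
contour will be a truncated level line of the real part of
$$
T(\zeta):=\frac{R^2\zeta}2-\frac1{2\zeta}-y\log\zeta .
$$
We take $a$ even. The values of $\xi$ at $h$ and $-h$ are then conjugate for
real $z$, and it is enough to consider $h>0$. Write
$\zeta=a+ih=r(\sin\delta+i\cos\delta)$ with $|\delta|<\pi/2$.

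\medskip\noindent{\bf Step 1.} Let $g(s):=s/\sinh s$. We have $0<g\le1$ and
$|g'|=g\,|\coth s-1/s|\le g$. Also $|s|g(s)\le|s|/(1+s^2/6)\le5/4$. Consider
the curve
$$
\sin\delta=\frac yR\,g(s),\qquad s:=\log(Rr),\qquad r>0 .
$$
Along it,
$$
\Re T=\frac{R^2a}2\left(1-e^{-2s}\right)-y\log r=yg(s)\sinh s-y(s-\log R)=y\log R
$$
is constant. Moreover $|\sin\delta|\le1/4$, $ya\ge0$, and
$$
\left|\frac{da}{dr}\right|=\frac{|y|}R|g+g'|\le\frac{g}{2R},\qquad
\frac{dh}{dr}=\frac1{\cos\delta}\left(1-\sin\delta\,\frac{da}{dr}\right)\ge\frac78 .
$$
So the curve is the graph of a function $a(h)$, $h>0$, which is smooth in
$(h,R)$ and satisfies
\begin{equation}\label{slope}
|a'(h)|\le\frac{4g(s)}{7R}.
\end{equation}
Since $\Re T$ is constant and $\zeta'=i\tau$, we have $\Im(\tau T'(\zeta))=0$
on the curve.

\medskip\noindent{\bf Step 2.} At any point with $|\sin\delta|\le1/4$ and
$ya\ge0$ we have $\Re\zeta^{-2}\le-7/(8r^2)$, and hence
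\begin{equation}\label{small}
|\sigma(\zeta)|\le r^{-1}e^{-7/(16r^2)}<1 .
\end{equation}
The middle term tends to $0$ as $r\to0$ and as $r\to\infty$. Choose $h_0>0$ so
that it is smaller than $1/z_0$ at all such points with $h\notin[h_0,1/h_0]$.
Let $\chi:\R\to[0,1]$ be even and smooth, compactly supported in
$\R\setminus\{0\}$, and equal to $1$ on $[h_0,1/h_0]$. Define $\Gamma(x)$ by
the function $\chi(h)a(|h|)$. This is a continuous family of contours, and
(\ref{small}) holds on each of them.

\medskip\noindent{\bf Step 3.} Suppose that $\xi(x,h,\eta)=1$ for some $h>0$
and $\eta\ge0$. Then $|x\sigma(\zeta(h))|\ge1$. By Step 2, $h\in[h_0,1/h_0]$,
so the truncation plays no role at $h$. By (\ref{small}), $\ell>0$, so that
$|\ell-R^2/2|\le1/2$. Now
$$
|x|\sigma(\zeta)=e^S,\qquad S:=T'(\zeta)+\ell-\frac{R^2}2-\log\zeta,
$$
and the equation $\xi=1$ implies $S-\eta/\tau\in i\pi\mathbb Z$. Multiplying by
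$\tau$, whose real part is $1$, we find that $\Im(\tau S)\in\pi\mathbb Z$. On
the other hand, Step 1 and the identity $\log\zeta=\log r+i(\pi/2-\delta)$ give
$$
\Im(\tau S)=-\frac\pi2+\delta+a'(h)\left(\log r+\frac{R^2}2-\ell\right).
$$
By (\ref{slope}) and $\log r=s-\log R$,
$$
\left|\Im(\tau S)+\frac\pi2\right|\le\arcsin\frac14
+\frac47\left(\frac54+\frac1e+\frac12\right)<1.47<\frac\pi2 .
$$
This is a contradiction, and so $x\in\mathcal O_{\Gamma(x)}$. \qed

\section{Perturbative results}\label{sfour}

In this section we prove Theorem \ref{three}. All parameters are now fixed. We
start with a comparison lemma and a bound on the transition probabilities
$$
\rho(s,j):=P_\omega(N_s=j).
$$
A directed path visits each site at most once. Hence $Z_t$ and $\rho(s,j)$ are
affine functions of each single variable $\omega(s',j')$.

\begin{lemma}\label{convex}
Let $\mu$ be as in Theorem \ref{three}. For $\nu'>0$ small enough the following
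holds. If $W$ is $Z_t$ or $\rho(s,j)$ and $F:\R\to\R$ is convex, then $\E F(W)$
does not decrease when $\mu$ is replaced by the Beta distribution of parameters
$(\nu'p,\nu'(1-p))$.
\end{lemma}

\begin{proof}
Let $\omega$ have law $\mu$ and let $B'$ have this Beta distribution. Both have
mean $p$. Replacing one site at a time, it suffices to show that $\mu$ is
dominated in the convex order, that is, $\E(\omega-x)_+\le\E(B'-x)_+$ for all
$x$. Let $\mu$ be supported in $[\delta,1-\delta]$. For $x\le\delta$ the
inequality is Jensen's, and for $x\ge1-\delta$ it is trivial. On
$[\delta,1-\delta]$ we have $\E(\omega-x)_+<p(1-x)$, and both sides are
continuous. As $\nu'\to0$, $B'$ converges in law to a Bernoulli variable, so
$\E(B'-x)_+\to p(1-x)$ uniformly on this interval.
\end{proof}

\begin{lemma}\label{heat}
Let the environment have law $\mu$ or a Beta distribution. Then, with
$\|\cdot\|_6$ the norm of $L^6(\mathbb P)$,
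$$
\sup_j\|\rho(s,j)\|_6\le C(1+s)^{-1/2},\qquad\sum_j\|\rho(s,j)\|_6^3\le C(1+s)^{-1}.
$$
\end{lemma}

\begin{proof}
We first show that for every integer $k\ge1$,
\begin{equation}\label{nash}
\E[\rho(s,j)^k]\le C_k(1+s)^{-k/2}.
\end{equation}
By Lemma \ref{convex} we may assume that the environment is Beta. The left-hand
side is a transition probability of the Markov chain on $\mathbb Z^k$ formed by
$k$ walks in a common environment, under the averaged law. Its kernel satisfies
$\mathcal P(x,x+e)\ge c$ for all $e\in\{0,1\}^k$. If $(\gamma_j)$ are i.i.d.\
Gamma variables of shape $\nu$, independent of the environment, then so are the
variables $\omega(0,j-1)\gamma_{j-1}+(1-\omega(0,j))\gamma_j$. Hence
$\pi(x):=\E\prod_i\gamma_{x_i}$ is an invariant measure, and it is bounded
above and below by positive constants. In $\ell^2(\pi)$ we have
$$
\|\phi\|^2-\|\mathcal P\phi\|^2=\sum_x\pi(x)\operatorname{Var}_{\mathcal P(x,\cdot)}(\phi)
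\ge c\,\|\nabla\phi\|^2,
$$
and $\mathcal P$ is a contraction of $\ell^1(\pi)$. Nash's inequality
$\|\phi\|^{2+4/k}\le C\|\nabla\phi\|^2\|\phi\|_{\ell^1}^{4/k}$ then gives
$\|\mathcal P^s\|_{\ell^1\to\ell^2}\le C(1+s)^{-k/4}$. The same argument
applies to the adjoint of $\mathcal P$. Composing the two bounds gives
$\|\mathcal P^s\|_{\ell^1\to\ell^\infty}\le C(1+s)^{-k/2}$, which proves
(\ref{nash}) and the first claim.

Let $\bar\rho(s,j):=\E\rho(s,j)$, a binomial probability. By the
Cauchy--Schwarz inequality and (\ref{nash}) with $k=11$,
$$
\|\rho(s,j)\|_6^3\le\big(\E[\rho(s,j)^{11}]\,\bar\rho(s,j)\big)^{1/4}
\le C(1+s)^{-11/8}\bar\rho(s,j)^{1/4}.
$$
H\"older's inequality with the weight $(1+|j-ps|/\sqrt{1+s})^4$ gives
$\sum_j\bar\rho(s,j)^{1/4}\le C(1+s)^{3/8}$. This proves the second claim.
\end{proof}

\subsection{Proof of part (i) of Theorem \ref{three}}
Let $\mathsf h(s,j)$ be the quenched probability that the walk started from $j$
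at time $s$ satisfies $N_t\ge n_t$, and let
$q(s,j):=\mathsf h(s,j+1)-\mathsf h(s,j)$. The Markov property gives
$$
q(s,j)=\omega(s,j+1)q(s+1,j+1)+(1-\omega(s,j))q(s+1,j),\qquad
q(t,\cdot)=\mathbf 1_{\{n_t-1\}}.
$$
So $q$ is the quenched law of a walk running backwards in time. If the
variables at times $s,\dots,t-1$ are i.i.d., then $q(s,j)$ has the law of
$\rho(t-s,n_t-1-j)$ in such an environment. For a site $e=(s,j)$ with $s<t$,
the coefficient of $\omega(e)$ in $Z_t$ is
$$
D_e:=\rho(s,j)\,q(s+1,j).
$$

We replace $\mu$ by the matching Beta distribution one site at a time, in
decreasing order of time. When $e=(s,j)$ is replaced, the earlier times have
law $\mu$ and the later times have the Beta law. The two factors of $D_e$ are
independent, and Lemma \ref{heat} applies to both. We bound the factor with the
longer time span by its supremum over $j$ and sum the other one. This gives
\begin{equation}\label{De}
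\max_e\|D_e\|_6\le Ct^{-1/2},\qquad\sum_e\|D_e\|_6^3\le Ct^{-3/2}\log t .
\end{equation}

Write $Y:=Z_t-\E Z_t=Y_e+(\omega(e)-p)D_e$, where $(Y_e,D_e)$ is independent of
$\omega(e)$. The first two moments of $\omega(e)$ are matched, so no
replacement changes $\E Z_t$ or $\E Y^2$. This proves the case $k=2$, and by
Theorem \ref{two} it shows that $\E Y_e^2\le\E Y^2\le Ct^{-1/2}$ at every
stage. The replacement at $e$ changes $\E Y^3$ by at most $C\|D_e\|_6^3$. It
changes $\E Y^4$ by at most
$$
C\big(\E|Y_eD_e^3|+\E D_e^4\big)\le C\big(t^{-1/4}+t^{-1/2}\big)\|D_e\|_6^3 .
$$
By (\ref{De}), the third cumulant differs from its value in the Beta
environment by $O(t^{-3/2}\log t)=o(L^{-2})$, and the fourth by
$O(t^{-7/4}\log t)=o(L^{-3})$. Theorem \ref{two} finishes the proof. \qed

\subsection{Proof of parts (ii) and (iii) of Theorem \ref{three}}
We treat $\mathbb P(Z_t\ge a)$ in part (ii). The other tail follows by
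exchanging left and right. Take $\nu'$ from Lemma \ref{convex} and let
$L':=\nu'\sqrt{p(1-p)t}$. By that lemma and Theorem \ref{two}, for
$0<z<\sqrt e$,
$$
\limsup_{t\to\infty}\frac1{L'}\log\mathbb P(Z_t\ge a)\le\Lambda_y(z)-az
=(1-\Phi(y)-a)z+O(z^2).
$$
The right-hand side is negative for small $z$, which proves the upper bound.

For the lower bound, let $v$ be the variance of $\mu$ and let
$\theta:=K_1/\sqrt t$. At the sites with $s<t$ and $|j-ps|\le K_2\sqrt t$,
replace $\mu$ by the measure $(1+\theta(b-p)/v)\mu(db)$. For large $t$ this is
a probability measure with mean $p+\theta$ and relative entropy at most
$\theta^2/v$. The resulting law $\widetilde{\mathbb P}$ therefore has relative
entropy $\mathcal H\le C\sqrt t$ with respect to $\mathbb P$.

Under the averaged law associated with $\widetilde{\mathbb P}$, the walk makes
independent Bernoulli steps of mean $p+\theta$ until it leaves the modified
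region. Choose $K_1$ and then $K_2$ large. By Kolmogorov's inequality, the walk
stays in the region and satisfies $N_t\ge n_t$ with probability at least
$1-(1-a)/2$. Markov's inequality applied to $1-Z_t$ gives
$\widetilde{\mathbb P}(Z_t\ge a)\ge1/2$. The entropy inequality now yields
$\mathbb P(Z_t\ge a)\ge\frac14e^{-2\mathcal H}$, which completes part (ii).

For part (iii), recall that $Z_t$ is affine in each variable. By hypothesis,
replacing $\mu$ by the matching Beta distribution at one site cannot decrease
$\E[e^{zLZ_t}]$, for any $z\in\R$. After all the sites are replaced, Theorem
\ref{one} gives
$$
\limsup_{t\to\infty}\frac1L\log\E\left[e^{zLZ_t}\right]\le\Lambda_y(z)\qquad\text{for all }z\in\R .
$$
The exponential Chebyshev inequality and the compactness of $[0,1]$ give the
large deviation upper bound with rate function $I_y$. \qed

\end{document}
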